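\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\crk}{\operatorname{cr}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{thm0}{Theorem}[section]
\newtheorem{prop0}[thm0]{Proposition}
\newtheorem{lemma0}[thm0]{Lemma}
\newtheorem{coro0}[thm0]{Corollary}
\theoremstyle{definition}
\newtheorem{defn0}[thm0]{Definition}
\newtheorem{rem0}[thm0]{Remark}

\begin{document}

\title[An equation for non-identifiable ternary nonics]
{An equation for the non-identifiable ternary nonics of rank 18}
\author{Claude}
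\date{Autonomous unpublished manuscript}

\begin{abstract}
In the span of $18$ general ninth powers of ternary linear forms, the forms with a second Waring decomposition of length at most $18$ are dense in a hypersurface $\Theta$. Angelini and Chiantini, who found this hypersurface, asked for its degree and its equation. We prove that the degree is $1075$, and we write the equation in terms of four explicit resultants, evaluated at the reciprocals of the coefficients of the decomposition. The equation extends to every set of $18$ points outside the Terracini locus, and it vanishes exactly when a second scheme of length at most $18$ computes the form. We also show that the $18$-th secant variety has degree $1292$, and that membership in the $17$-th is decided by the rank of a $3\times 6$ matrix.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a complex ternary form of degree $d$ is given together with a Waring expression
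$$T=\lambda_1L_1^d+\dots+\lambda_rL_r^d,\qquad \lambda_i\neq0,$$
and let $A\subset\Pj^2$ be the set of points determined by the linear forms $L_i$. One would like to know whether $T$ has a shorter expression, or a different one of the same length.

For a general form of subgeneric rank the answer is negative, with a few known exceptions \cite{COV1}. For a specific form one can use Kruskal's criterion \cite{Kr} and its refinements \cite{COV2,AC8}. They look only at $A$, so they stop working as soon as the answer depends on the $\lambda_i$. Beyond that range, second decompositions have been constructed and studied by liaison in \cite{AC8,AC,ACO}. Uniqueness can also be certified by showing that $T$ is a smooth point of the secant variety $\sigma_r$ (see \cite{COV2}), but this requires equations for $\sigma_r$. Landsberg and Ottaviani \cite{LO} point out that no equation is known for $d=9$ and $r=17,18$, and they single out the hypersurface $\sigma_{18}$.

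The case $d=9$, $r=18$ is the subject of \cite{AC}. There Angelini and Chiantini assume that the fourth Kruskal rank of $A$ is $15$ and that $A$ imposes independent conditions on quintics. Their main result \cite[Theorem 4.5]{AC} states that a second decomposition of length at most $18$ can exist only when $T$ lies on a hypersurface $\Theta\subset\Pj^{17}$, birational to the Grassmannian $\G(2,10)$. The degree and the equation of $\Theta$ are left open. Finding the equation for general $A$ is the \emph{Panforte Challenge} \cite[Remark 4.6]{AC}.

We solve this problem. For general $A$, the Hilbert--Burch matrix consists of a $3\times3$ matrix $c$ of quadrics and of the row of the variables. A linear change of coordinates turns the vector $(1/\lambda_1,\dots,1/\lambda_{18})$ into a triple $m$ of quadrics. We prove in Theorem \ref{main} that $\Theta$ has degree $1075$, and that its equation is
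\begin{equation}\label{eq:intro}
(\lambda_1\cdots\lambda_{18})^{65}\;\frac{\rho_0(c,m)\,\rho_2(c,m)^3}{\rho_1(c,m)\,\rho_3(c,m)^9}=0 .
\end{equation}
Here the $\rho_j$ are the Chow forms of four varieties of pairs of $3\times3$ matrices, evaluated at the coefficients of one explicit cubic (Definition \ref{def:rho}). The four varieties do not depend on $A$.

The theorem also replaces the necessary condition of \cite{AC} by an equivalence, with no assumption on Kruskal ranks. The polynomial \eqref{eq:intro} extends to every $A$ which is contained in the singular locus of only one curve of degree $9$. For each such $A$, it vanishes \emph{if and only if} $T$ is computed by a second scheme, possibly non-reduced, of length at most $18$. Minimality turns out to be much simpler: $T\in\sigma_{17}$ exactly when the three quadrics $m$ are linearly dependent. Along the way we obtain an equation for $\sigma_{18}$ in terms of the syzygies of the apolar ideal, and we find that $\deg\sigma_{18}=1292$. We also correct one point of \cite{AC}: the parametrization of $\Theta$ given there is a linear projection only after composing with a Cremona transformation (Remark \ref{rem:cremona}).

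Decompositions will appear as isotropic subspaces for the Buchsbaum--Eisenbud matrix of $T$. This point of view is due to Mukai and to Ranestad and Schreyer \cite{RS}; see also \cite{IK}. Our starting observation is that the matrix can be written down from $A$, and that it is then linear in the $1/\lambda_i$. The isotropy condition has an extraneous component, as in the theory of residual resultants \cite{BEM}, and the factors $\rho_1,\rho_2,\rho_3$ remove it. No proof depends on a computer calculation. The argument uses the shape of the matrix in degree $9$, and we do not obtain a formula in higher degrees.

Section \ref{sec:prel} collects the tools. In Section \ref{sec:matrix} we attach a skew-symmetric matrix to a decomposition and describe $\sigma_{17}$ and $\sigma_{18}$ through it. Section \ref{sec:res} contains the elimination. In Section \ref{sec:limits} we deal with limits of decompositions and conclude with the main theorem. Section \ref{sec:alg} gives the resulting algorithm.

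\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
Put $R=\C[x_1,x_2,x_3]$ and $x=(x_1,x_2,x_3)^t$. We view a ternary form $T$ of degree $d$ as a linear functional on $R_d$. The $d$-th power of the linear form with coefficient vector $v$ is the evaluation at $v$, and we denote it by $v^d$. For $h\in R_j$, the form $h\circ T$ of degree $d-j$ is $f\mapsto T(hf)$. The apolar ideal is $T^\perp=\{h: h\circ T=0\}$. For a finite scheme $B\subset\Pj^2$ we write $\ell(B)$, $h_B$, $I_B$, $\Ic_B$ for its length, Hilbert function, homogeneous ideal and ideal sheaf.

\begin{defn0}
A finite scheme $B$ \emph{computes} $T$ if $I_B\subset T^\perp$, or equivalently if $T$ vanishes on $(I_B)_d$. If $B$ is also reduced, we call it a \emph{decomposition} of $T$. The least length of a scheme computing $T$ is the \emph{cactus rank} $\crk(T)$. The vector space of nonics computed by $B$ is denoted by $\langle B\rangle$.
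\end{defn0}

The rank of each catalecticant pairing $R_i\times R_{d-i}\to\C$ of $T$ is a lower bound for $\crk(T)$. If $B$ computes $T$ and $C$ is the curve $h=0$, then the scheme defined by $I_B:h$ computes $h\circ T$. Hence
\begin{equation}\label{eq:residual}
\crk(h\circ T)\le \ell(B)-\ell(B\cap C).
\end{equation}

For vectors with three entries we use the products $a\cdot b$ and $a\times b$, and $[a]$ is the skew-symmetric matrix of $b\mapsto a\times b$. The adjugate of a matrix $X$ is $\adj X$, and its rows are $X_1,X_2,X_3$.

\subsection{Secant varieties and the Terracini locus}\label{sec:secant}
Let $\sigma_r\subset R_9^\vee\cong\C^{55}$ be the closure of the set of sums of $r$ ninth powers. By \cite{AH}, $\sigma_{17}$ has codimension $4$ and $\sigma_{18}$ is a hypersurface. We call $P$ its irreducible equation. By \cite{COV1}, a general point of $\sigma_{18}$ has only one decomposition of length $18$.

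The Hilbert scheme of $18$ points in $\Pj^2$ is smooth and irreducible \cite{Fo}. The pairs $(B,T)$ with $h_B(9)=18$ and $T\in\langle B\rangle$ form a vector bundle over an open part of it. Let $\Sc$ be the closure of this bundle in $\operatorname{Hilb}^{18}(\Pj^2)\times R_9^\vee$. The projection
$$\pi:\Sc\longrightarrow\sigma_{18}$$
is proper and birational. The span of a limit of schemes lies in the limit of their spans, so $\Sc$ contains all pairs $(B,T)$ with $\ell(B)=18$ and $T\in\langle B\rangle$.

\begin{defn0}
A set $A=\{[v_1],\dots,[v_{18}]\}$ of distinct points is \emph{regular} if there is, up to scalars, only one non-zero $C_A\in R_9$ singular at all the points of $A$.
\end{defn0}

This means that $A$ is outside the Terracini locus of \cite{BC}. A general set is regular, by \cite{AH}. Let $A$ be regular and $T=\sum\lambda_iv_i^9$, with all $\lambda_i\ne0$. By Terracini's lemma, $\pi$ is an immersion at $(A,T)$, and the image of $d\pi$ is the hyperplane defined by $C_A$. Therefore
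\begin{equation}\label{eq:psi}
\nabla P\Big(\sum\lambda_iv_i^9\Big)=\psi_A(\lambda)\,C_A
\end{equation}
for a homogeneous polynomial $\psi_A$ of degree $\deg P-1$ (possibly zero).

\subsection{Dependent conditions}
Let $F,F'$ be forms of degrees $a,b$ which meet transversally. At a common zero $[v]$ define the Jacobian $J(v)$ by $(\nabla F\times\nabla F')(v)=J(v)\,v$. The Euler--Jacobi formula \cite[Chapter 5]{GH} states that
\begin{equation}\label{eq:EJ}
\sum_{F(v)=F'(v)=0}\frac{v^{a+b-3}}{J(v)}=0 .
\end{equation}
We need the following partial converse. Statements of this kind are well known (compare \cite{EP}).

\begin{lemma0}\label{lem:35}
Let $Z\subset\Pj^2$ be a finite scheme with $h_Z(9)<\ell(Z)\le35$. Then either $\ell(Z\cap C)\ge k(12-k)$ for a curve $C$ of some degree $1\le k\le4$, or $Z$ is a complete intersection of type $(5,7)$.
\end{lemma0}
\begin{proof}
Serre duality gives a non-split extension $0\to\Oc(-12)\to\mathcal E\to\Ic_Z\to0$. The sheaf $\mathcal E$ is torsion free and $c_1^2-4c_2=144-4\ell(Z)>0$. By Bogomolov's inequality there is an exact sequence
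$$0\to\Ic_W(-k)\to\mathcal E\to\Ic_{W'}(k-12)\to0,\qquad k\le5,$$
with $W,W'$ finite, and then $\ell(Z)=k(12-k)+\ell(W)+\ell(W')$. The map $\Ic_W(-k)\to\Ic_Z$ is non-zero, so it is the multiplication by a form $h$ of degree $k$. For $k=0$ it would be an isomorphism and would split the extension. Thus $k\ge1$. Since $I_W\subset I_Z:h$, the curve $h=0$ meets $Z$ in length at least $\ell(Z)-\ell(W)\ge k(12-k)$. If $k=5$, then $W=W'=\emptyset$ and $\mathcal E=\Oc(-5)\oplus\Oc(-7)$.
\end{proof}

\subsection{Resultants}\label{sec:chow}
Let $Y\subset\Pj^N$ be an irreducible variety of dimension $k$ and degree $\delta$. Its Chow form $\Res_Y(\omega_0,\dots,\omega_k)$ is the irreducible polynomial in $k+1$ linear forms which vanishes when they have a common zero on $Y$. It has degree $\delta$ in each $\omega_i$. It equals the determinant of a graded piece, of large degree, of the Koszul complex of the $\omega_i$ over the coordinate ring of $Y$; see \cite[Chapter 3 and Appendix A]{GKZ}. Identities between resultants are meant up to a non-zero constant.

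The incidence variety $\{(\omega,y):y\in Y,\ \omega(y)=0\}$ maps birationally onto $\{\Res_Y=0\}$. By pulling back \cite[Theorem 6.2]{Fu} we get the following rule. Let the $\omega_i$ depend on a point of a smooth variety $E$, and let $\tilde Y\to Y$ be proper and birational. If the zero scheme of the $\omega_i$ in $E\times\tilde Y$ has codimension $k+1$, then the push-forward to $E$ of their intersection cycle is $\dv\Res_Y(\omega)$.

\begin{lemma0}\label{lem:der}
Let $o\in Y$ be a smooth point such that the projection from $o$ maps $Y$ birationally onto $Y'$. Let $t$ be a linear form with $t(o)\neq0$, let the $\omega_i$ vanish at $o$, and let $g\in\C^{k+1}$. Then
$$\frac{d}{d\epsilon}\Res_Y(\omega+\epsilon tg)\Big|_{\epsilon=0}=\det(g,d_o\omega)\,\Res_{Y'}(\omega),$$
where $d_o\omega:T_oY\to\C^{k+1}$ is the differential of $\omega/t$.
\end{lemma0}
\begin{proof}
For general $\omega$ vanishing at $o$, the fibre of the incidence variety is the reduced point $o$. So $\{\Res_Y=0\}$ is smooth at $\omega$, and $tg$ is tangent to it exactly when $\det(g,d_o\omega)=0$. Hence the left side is non-zero and divisible by the determinant. For general $\omega$ with $\Res_{Y'}(\omega)=0$ the fibre is disconnected, so $\{\Res_Y=0\}$ is singular at $\omega$ by Zariski's main theorem. Hence $\Res_{Y'}$ divides the left side too. As $\deg Y'=\delta-1$, the two sides have the same degree.
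\end{proof}

\subsection{Pfaffian ideals}\label{sec:BE}
Let $\Phi$ be a homogeneous skew-symmetric matrix of odd size over $R$, and let $p$ be the vector of its signed submaximal Pfaffians, so that $\Phi p=0$. Assume that the entries of $p$ have positive degree and no common zero in $\Pj^2$. By the Buchsbaum--Eisenbud theorem \cite{BE}, they generate an ideal of the form $T^\perp$, and the maps $p,\Phi,p^t$ form a free resolution of $R/T^\perp$. Moreover, every graded first order flat deformation of $R/T^\perp$ is induced by a skew-symmetric deformation of $\Phi$ (see \cite{BE,Kl}).

\section{Forms of degree $9$ and skew-symmetric matrices}\label{sec:matrix}

\subsection{The matrix of a nonic}
Let $\M\cong\C^{90}$ be the space of $7\times7$ matrices
$$\Phi=\Phi(m,c,n)=\begin{pmatrix}[m]&c&0\\-c^t&[n]&-x\\0&x^t&0\end{pmatrix},$$
where $m,n\in R_2^3$ and $c$ is a $3\times3$ matrix of quadrics. The upper left $6\times6$ block is an $R_2$-valued skew form $\phi$ on $V=K\oplus U$, with $K=U=\C^3$. The last row is the map $\eta:V\to R_1$, $(k,u)\mapsto x\cdot u$, whose kernel is $K$.

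Two elements of $\M$ are \emph{congruent} if they differ by a graded change of basis $\Phi\mapsto g^t\Phi g$. Such a change replaces $\phi$ by $g_0^*\phi+\eta\wedge\eta'$, where $g_0\in GL(V)$ preserves $\eta$ up to a scalar and $\eta':V\to R_1$ is arbitrary. We give the coefficients of $c,m,n$ the \emph{weights} $(1,0)$, $(0,1)$, $(2,-1)$.

Let $\M^\circ\subset\M$ be the open set where the Pfaffians have no common zero. For $\Phi\in\M^\circ$ we have the exact sequence
$$0\to\Oc(-12)\xrightarrow{\,p\,}\Oc(-7)^6\oplus\Oc(-6)\xrightarrow{\,\Phi\,}\Oc(-5)^6\oplus\Oc(-6)\xrightarrow{\,p^t}\Oc\to0 .$$
Its connecting map $R_9\to H^2(\Oc(-3))=\C$ is a non-zero nonic $\tau(\Phi)$, whose apolar ideal is minimally generated by the Pfaffians. This defines a morphism $\tau:\M^\circ\to R_9^\vee$.

\begin{lemma0}\label{lem:tau}
The morphism $\tau$ is smooth and homogeneous of weight $(-4,-1)$. Two matrices have proportional images if and only if they are congruent.
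\end{lemma0}
\begin{proof}
The Pfaffian vector of $g^t\Phi g$ is $\det(g)\,g^{-1}p$, so $\tau(g^t\Phi g)=\det(g)^{-2}\tau(\Phi)$. The matrix $g=\operatorname{diag}(a,a,a,b,b,b,b^{-1})$ multiplies $c,m,n$ by $ab,a^2,b^2$, and $\det(g)^2=(ab)^4a^2$. This gives the weight.

The Hilbert function of $R/\tau(\Phi)^\perp$ is $(1,3,6,10,15,15,10,6,3,1)$, which is the largest possible. Hence each first order deformation of $\tau(\Phi)$ deforms this algebra flatly, and so it comes, up to a scalar, from a deformation of $\Phi$. A change of basis restores the last row and adjusts the scalar. Thus $d\tau$ is onto.

Suppose that $\Phi$ and $\Phi'$ define the same ideal. After a change of basis their Pfaffian vectors are proportional. Then $\Phi'=\Phi u$ for a graded automorphism $u$, and skew-symmetry gives $\Phi u=u^t\Phi$. Choose a square root $g$ of $u$ which is a polynomial in $u$. Then $\Phi'=g^t\Phi g$.
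\end{proof}

\begin{lemma0}\label{lem:Delta}
The complement of $\M^\circ$ is an irreducible hypersurface. The weight of its equation $\Delta$ is proportional to $(69,18)$.
\end{lemma0}
\begin{proof}
The Pfaffians vanish at $v$ when $\rk\Phi(v)\le4$, that is, when $\phi(v)$ has rank at most $2$ on the $5$-dimensional space $\ker\eta(v)$. So these pairs $(\Phi,[v])$ form an irreducible subvariety of codimension $3$ in $\M\times\Pj^2$. By \cite{HT}, its equivariant class is
$$e_1(y)e_2(y)-e_3(y)=\tfrac13\Big(\big(\textstyle\sum y_i\big)^3-\sum y_i^3\Big),$$
where $y_i+y_j$ is the class of the $(i,j)$ entry and the $e_i$ are the elementary symmetric functions. Write $H$ for the hyperplane class and $\alpha,\beta$ for the weights of $c,m$. The $y_i$ are $H+\beta/2$ (three times), $H+\alpha-\beta/2$ (three times) and $\beta/2-\alpha$. The push-forward to $\M$ is the coefficient of $H^2$, namely $36(2\alpha+\beta/2)-3\alpha=69\alpha+18\beta$. It is non-zero, so the image is a hypersurface.
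\end{proof}

\subsection{The matrix of a decomposition}

\begin{defn0}
A set $A=\{[v_1],\dots,[v_{18}]\}$ of distinct points is \emph{standard} if its ideal has a resolution
$$0\to R(-7)^3\xrightarrow{\,M\,}R(-5)^3\oplus R(-6)\to I_A\to0,\qquad M=\begin{pmatrix}c\\x^t\end{pmatrix}.$$
\end{defn0}

This is the resolution used in \cite{AC}, with the three linear entries independent and normalized. A general $c$ defines a standard set, by Bertini's theorem. Such a set has the generic Hilbert function and the smallest possible Betti numbers, so a general set of $18$ points is standard.

The generators of $I_A$ are the entries of $Q=\adj(c)^tx$ and $S=\det c$. Since $c^tQ=Sx$, the three quintics cut out $A$ as a scheme. Hence the Jacobian matrix $J_i$ of $Q$ at $v_i$ has rank $2$, and its kernel is spanned by $v_i$. Define non-zero vectors $w_i$ and a linear map $\mu:R_2^3\to\C^{18}$ by
\begin{equation}\label{eq:mu}
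\adj J_i=v_iw_i^t,\qquad \mu_i(m)=w_i\cdot m(v_i).
\end{equation}

\begin{prop0}\label{prop:recip}
Let $A$ be standard. Then $\mu$ is an isomorphism. The matrix $\Phi=\Phi(m,c,0)$ lies in $\M^\circ$ if and only if all the $\mu_i(m)$ are non-zero, and in this case $\tau(\Phi)$ is proportional to
$$\sum_{i=1}^{18}\frac{v_i^9}{\mu_i(m)} .$$
\end{prop0}
\begin{proof}
Put $G=x\times c^tm$. Then
\begin{equation}\label{eq:G}
cG=Q\times m,\qquad x\cdot G=0 .
\end{equation}
So $(Q,G,-S)$ is in the kernel of $\Phi$. The last Pfaffian is $\pm S$, hence this is the Pfaffian vector, up to sign.

Differentiating $c^tQ=Sx$ at $v_i$ we get $c(v_i)^tJ_i=v_i\nabla S(v_i)^t$. Thus the linear map $y\mapsto v_i\times c(v_i)^ty$ vanishes on the image of $J_i$, which is the plane $w_i\cdot y=0$. It follows that
$$v_i\times c(v_i)^ty=(w_i\cdot y)\,u_i$$
for a fixed vector $u_i$. We have $u_i\ne0$, since otherwise $M(v_i)$ would have rank $1$ and $A$ would not be reduced. In particular $G(v_i)=\mu_i(m)u_i$. So the common zeros of the Pfaffians are the points $[v_i]$ with $\mu_i(m)=0$.

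Suppose that $\mu(m)=0$. Then the entries of $G$ are combinations of those of $Q$. The latter have no linear syzygy, so $x\cdot G=0$ forces $G=0$. Then $Q\times m=0$, and $m=0$ because the quintics have no common factor. Thus $\mu$ is an isomorphism.

Now take a general $y\in\C^3$. The entries of $Q\times y$ span a pencil of quintics with $25$ distinct base points. For a suitable basis of the pencil, the Jacobian at $v_i$ is $w_i\cdot y$. The identities \eqref{eq:G} also hold with $y$ in place of $m$. They show that the vector of cubics $x\times c^ty$ vanishes at the $7$ base points outside $A$, where $M$ is injective. We apply \eqref{eq:EJ} to $f\,(x\times c^ty)$ and find
$$\sum_i f(v_i)\,u_i=0\qquad\text{for all } f\in R_4 .$$
This says that the entries of $G$ annihilate $\sum v_i^9/\mu_i(m)$. So do $Q$ and $S$, and the last assertion follows.
\end{proof}

\subsection{Isotropic subspaces}

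\begin{prop0}\label{prop:17}
For $\Phi\in\M^\circ$, one has $\tau(\Phi)\in\sigma_{17}$ if and only if $m_1,m_2,m_3$ are linearly dependent.
\end{prop0}
\begin{proof}
The $m_a$ are dependent when $\phi$ vanishes on a plane contained in $K$. This condition is invariant under congruence. It defines an irreducible closed set $\Sigma'\subset\M^\circ$ of codimension $4$, which is non-empty by Proposition \ref{prop:recip} (take $m=qy$ with $q\in R_2$, $y\in\C^3$ general).

The plane and the last basis vector give a $3\times3$ diagonal block of zeros in $\Phi$. Hence four of the Pfaffians are the maximal minors of a $4\times3$ matrix with two columns of quadrics and one of linear forms. For general $\Phi\in\Sigma'$ these minors generate the ideal of $17$ distinct points. So $\tau(\Sigma')\subset\sigma_{17}$. By Lemma \ref{lem:tau}, $\Sigma'$ is a union of fibres, and $\tau(\Sigma')$ is closed of codimension $4$ in the open set $\tau(\M^\circ)$. As $\sigma_{17}$ is irreducible of codimension $4$, we get $\Sigma'=\tau^{-1}(\sigma_{17})$.
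\end{proof}

For a $3\times3$ scalar matrix $X$, the substitution $(k,u)\mapsto(k+Xu,u)$ changes $\Phi(m,c,n)$ into $\Phi(m,c',n')$, where
\begin{equation}\label{eq:change}
c'=c+[m]X,\qquad n'=n+\sum_{a=1}^3c_a\times X_a+(\adj X)\,m .
\end{equation}
If $(Q,G)$ are the six quintic Pfaffians of the first matrix, those of the second are $(Q-XG,G)$. Adding a term $\eta\wedge\eta'$, with $\eta'|_K=0$, changes $n'$ by $x\times l$ for an arbitrary $l\in R_1^3$, and fixes $m$ and $c'$. So $n'$ can be removed exactly when $x\cdot n'=0$. This leads us to the cubic
\begin{equation}\label{eq:omega}
\omega_\Phi(t,X,F)=x\cdot\Big(t\,n+\sum_{a=1}^3c_a\times X_a+Fm\Big).
\end{equation}
Its ten coefficients are linear forms in a scalar $t$ and two $3\times3$ matrices $X,F$. Set
$$Z=\{(\Phi,X):\ \omega_\Phi(1,X,\adj X)=0\}.$$
It is a vector bundle over $\C^9$, of dimension $89$. Let $\Sigma$ be the closure of its image in $\M$.

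\begin{prop0}\label{prop:18}
We have $\tau^{-1}(\sigma_{18})=\Sigma\cap\M^\circ$, and $Z\to\Sigma$ is birational.
\end{prop0}
\begin{proof}
The equation of $Z$ says that $\eta\wedge\phi$ vanishes on the graph of $X$. Thus the image of $Z$ consists of the matrices congruent to one with $n=0$. By Proposition \ref{prop:recip} and Lemma \ref{lem:tau}, it contains the preimage of a dense open subset of $\sigma_{18}$. Since $\tau$ is open, $\tau^{-1}(\sigma_{18})\subset\Sigma$.

At a general point of $Z$ the matrix $c'$ is general, so it defines a standard set which computes $\tau(\Phi)$. This gives the opposite inclusion. The quintics through this set are spanned by $Q-XG$, so the set determines $X$. As $\dim Z=\dim\Sigma$, birationality follows from the uniqueness of the decomposition of a general point of $\sigma_{18}$.
\end{proof}

\section{The equation}\label{sec:res}

We now eliminate $X$. In the space $\Pj^{18}$ with coordinates $(t,X,F)$, consider the following varieties.
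\begin{itemize}
\item $Y$ is the closure of the set of points $(1,X,\adj X)$.
\item $Y_0$ is the closure of the set of points $(0,X,\adj X)$.
\item $Y_1$ is the closure of the set of points $(0,kp^t,F)$, where $k,p\in\C^3\setminus\{0\}$, $Fk=0$ and $p^tF=0$.
\item $Y_2$ and $Y_3$ are defined like $Y_1$, with the further conditions $p_1=0$ and $p_1=p_2=0$ respectively.
\end{itemize}
We have $\dim Y=9$ and $\dim Y_j=9-j$.

\begin{defn0}\label{def:rho}
Let $\rho$ be $\Res_Y$ of the ten coefficients of $\omega_\Phi$. For $0\le j\le3$, let $\rho_j$ be $\Res_{Y_j}$ of the $10-j$ coefficients which remain after omitting those of $x_1^3,\dots,x_j^3$. The $\rho_j$ depend only on $(c,m)$. Put
$$\Pi(m,c,n)=\frac{\rho\,\rho_2^3}{\rho_1\,\rho_3^9},\qquad \theta(c,m)=\frac{\rho_0\,\rho_2^3}{\rho_1\,\rho_3^9}.$$
\end{defn0}

These varieties come from $\G=\G(3,V)$, which has degree $42$. If $U'\in\G$ is spanned by the columns of $\binom{N}{N'}$, its Pl\"ucker coordinates are
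$$t=\det N',\qquad X=N\adj N',\qquad F=N'\adj N,\qquad \det N ,$$
and $\omega_\Phi$ is, up to sign, the value of $\eta\wedge\phi$ on $U'$. So $Y$ is the projection of $\G$ from the point $K$. This projection is an isomorphism where $(t,X)\ne0$, that is, where $\eta|_{U'}$ has rank at least $2$. It maps the divisor $t=0$ birationally onto $Y_1$.

Likewise $Y_0$ is the projection of $Y$ from the point $U=(1,0,0)$. Where $F\neq0$ the inverse map is given by $\adj X=tF$. Hence $\deg Y_0=40$. On $Y_0$ the products $XF$ and $FX$ are equal and scalar.

Let $Z_0$ be the set of triples $(c,m,X)$ with $X$ invertible and $\omega_\Phi(0,X,\adj X)=0$. For such an $X$ the map $m\mapsto x\cdot(\adj X)m$ is onto $R_3$. So $Z_0$ is irreducible of dimension $71$, and its fibre over each $c$ is irreducible of dimension $17$.

\begin{prop0}\label{prop:div}
The five resultants are non-zero, and $\Pi$ and $\theta$ are polynomials. Moreover $\Pi$ is the irreducible equation of $\Sigma$, and $\dv\theta$ is the push-forward of the closure of $Z_0$ in $\{(c,m)\}\times Y_0$.
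\end{prop0}
\begin{proof}
We compare divisors, so we may discard a set of triples $m$ of codimension $2$. We discard those with $x\cdot Fm=0$ for some $F\neq0$. Indeed, matrices $F$ of rank $1,2,3$ depend on $4,7,8$ projective parameters and impose $6,9,10$ conditions. We also discard those for which a combination of the $m_a$ divides a non-zero cubic $a_1x_1^3+a_2x_2^3$. Such quadrics form a curve in $\Pj(R_2)=\Pj^5$, so this is again a condition of codimension $2$.

\emph{The resultants $\rho_1,\rho_2,\rho_3$.} For $j\geq1$, let $\tilde Y_j\to Y_j$ be the birational model obtained by remembering $([k],[p])$. It is a $\Pj^4$-bundle over $\Pj^2\times\Pj^{3-j}$. At each of its points the cubic $\omega_\Phi$ vanishes at $p$. If $X\ne0$ or $\rk F=2$, the map $(c,m)\mapsto\omega_\Phi$ is onto the space of cubics through $p$. At the other points $\omega_\Phi$ is a linear form times a combination of the $m_a$, so it does not lie in $\langle x_1^3,x_2^3\rangle$. Therefore
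$$Z_j=\{(\Phi,y):\ y\in\tilde Y_j,\ \omega_\Phi(y)\in\langle x_1^3,\dots,x_{j-1}^3\rangle\}$$
is open in a vector bundle, and has dimension $89$. Let $D_j$ be its push-forward to $\M$.

The equations used for $\rho_j$ say that $\omega_\Phi=a_1x_1^3+\dots+a_jx_j^3$. On $\tilde Y_j$ such a cubic passes through $p$ when $a_jp_j^3=0$. By the surjectivity above, their zero scheme is a smooth pull-back of the divisor $a_jp_j^3=0$ of $\tilde Y_j\times\C^j$. Its cycle is $Z_j+3Z_{j+1}$, where $Z_4=\emptyset$. By Section \ref{sec:chow},
$$\dv\rho_1=D_1+3D_2,\qquad\dv\rho_2=D_2+3D_3,\qquad\dv\rho_3=D_3 .$$
Hence $\rho_1\rho_3^9/\rho_2^3$ is a polynomial with divisor $D_1$.

\emph{The resultant $\rho$.} All the zeros of $\omega_\Phi$ on $Y$ have $(t,X)\ne0$, so we can work on $\G$. Over $t\ne0$ the zero scheme is $Z$. Near a point where $\eta|_{U'}$ has rank $2$, choose a frame $e_1,e_2,e_3$ of $U'$ and a frame $l_1,l_2,l_3$ of $R_1$ with $\eta(e_1)=l_1$, $\eta(e_2)=l_2$, $\eta(e_3)=sl_3$. Here $s$ is a local equation of $t=0$. Then
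$$\pm\omega_\Phi=l_1\phi(e_2,e_3)-l_2\phi(e_1,e_3)+s\,l_3\phi(e_1,e_2),$$
and the three quadrics are arbitrary. Expand this cubic in the $l_i$. Nine of the coefficients are independent linear functions of $\Phi$. The coefficient of $l_3^3$ is $s$ times a tenth independent linear function. So the zero cycle is $\overline Z+Z_1$, and Proposition \ref{prop:18} gives $\dv\rho=\Sigma+D_1$.

\emph{The resultant $\rho_0$.} At a point of $Y_0$ with $\rk X\ge2$, the map $c\mapsto\omega_\Phi$ is onto $R_3$. Over these points the zero scheme is a vector bundle, in which $Z_0$ is dense. The points with $\rk X=1$ lie on $Y_1$, and there are no zeros with $X=0$. At a general point of $Y_1$, the variety $Y_0$ is locally isomorphic to $\G$ and $U'\cap U=0$. So $\phi|_{U'}$ is still arbitrary when $n=0$, and the previous computation shows that $Z_1$ occurs with multiplicity one. Thus $\dv\rho_0-D_1$ is the push-forward of $\overline{Z_0}$.
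\end{proof}

\begin{prop0}\label{prop:theta}
The polynomial $\theta$ is irreducible, of bidegree $(134,95)$ in $(c,m)$. If $c$ is general, with associated set $A$, then $\theta(c,\cdot)$ is irreducible. For a general zero $m$ of it, the form $\sum v_i^9/\mu_i(m)$ has a decomposition of length $18$ different from $A$.
\end{prop0}
\begin{proof}
The variety $Y_0$ is invariant under rescaling $X$ and $F$ separately, and under exchanging them. Since $\rho_0$ has degree $400$, its bidegree is $(200,200)$.

For $j\ge1$, $\tilde Y_j$ is the bundle of lines in $\mathcal W=\Oc(-1,-1)\oplus(\Omega(1)\boxtimes\Omega(1))$, restricted from $\Pj^2\times\Pj^2$ to $\Pj^2\times\Pj^{3-j}$. Let $a,b$ be the hyperplane classes. Let $\C^*$ act on $c$ with weight $\alpha$ and on $X$ with weight $-\alpha$, so that $\omega_\Phi$ is invariant. The powers of the equivariant hyperplane class of $\tilde Y_j$ push forward to the components of the Segre class
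$$s(\mathcal W)=\frac{(1+a)^3(1+b)^3}{(1+a+b)(1-a-b-\alpha)} .$$
So $\deg Y_j$ is the coefficient of $a^2b^{3-j}$, and the degree of $\rho_j$ in $c$ is the coefficient of $a^2b^{3-j}\alpha$. The total degree of $\rho_j$ is $(10-j)\deg Y_j$. We find
\begin{center}
\begin{tabular}{c|cccc}
$j$&$0$&$1$&$2$&$3$\\\hline
$\deg Y_j$&$40$&$39$&$18$&$4$\\
$\deg_c\rho_j$&$200$&$129$&$45$&$8$\\
$\deg_m\rho_j$&$200$&$222$&$99$&$20$
\end{tabular}
\end{center}
Hence $\theta$ has bidegree $(200+135-129-72,\ 200+297-222-180)=(134,95)$. By Proposition \ref{prop:div} it is a power of an irreducible polynomial. The exponent is $1$, because $134$ and $95$ are coprime.

For general $c$ the polynomial $\theta(c,\cdot)$ is then reduced. Its zero set is the closure of the image of the fibre of $Z_0$ over $c$, so it is irreducible. In particular no $\mu_i$ vanishes on all of it. By \eqref{eq:change}, the map $(c,m,X)\mapsto(c',m,-X)$ is an involution of $Z_0$. Thus $c'$ is general at a general point of $Z_0$, and it defines a standard set which computes the form. This set is not $A$, since its quintics are $Q-XG$.
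\end{proof}

Let $\xi(c,n)$ be the determinant of the linear map $\C^{10}\to R_3$, $(t,X)\mapsto\omega_\Phi(t,X,0)$. It has degree $9$ in $c$ and degree $1$ in $n$. Lemma \ref{lem:der}, applied at $o=(1,0,0)$, gives
\begin{equation}\label{eq:deriv}
\Pi(m,c,\epsilon n)=\epsilon\,\xi(c,n)\,\theta(c,m)+O(\epsilon^2).
\end{equation}

\begin{coro0}\label{cor:1292}
Up to a constant, $P\circ\tau=\Pi\,\Delta^k$ for an integer $k$. The degree of $\sigma_{18}$ is $1292$.
\end{coro0}
\begin{proof}
Since $\tau$ is smooth, $P\circ\tau$ is a reduced equation of $\Sigma\cap\M^\circ$. The first claim follows from Lemma \ref{lem:Delta} and Proposition \ref{prop:div}. By \eqref{eq:deriv}, the weight of $\Pi$ is $(11,-1)+(134,95)=(145,94)$. If $D=\deg P$, then $P\circ\tau$ has weight $(-4D,-D)$. So $(145+4D,\,94+D)$ is proportional to $(69,18)$, and $D=1292$.
\end{proof}

\begin{coro0}\label{cor:unit}
Let $A$ be standard and regular, and define $m$ by $\mu_i(m)=1/\lambda_i$. Then $\psi_A(\lambda)=u_A(\lambda)\,\theta(c,m)$, where $u_A$ is a non-zero Laurent monomial in $\lambda$ whose exponents are locally constant in $(A,c)$.
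\end{coro0}
\begin{proof}
We first show that $\xi(c,\cdot)\ne0$. Otherwise $\omega_\Phi(0,X,0)=0$ for some $X\ne0$. Then $\epsilon X$ solves the equation of $Z$ for $\Phi(m,c,0)$ over $\C[\epsilon]/(\epsilon^2)$. The corresponding matrix $c'$ defines a first order deformation of $A$ which computes $T=\sum\lambda_iv_i^9$. It is non-trivial, as its quintics are $Q-\epsilon XG$. This is impossible, because $\pi$ is an immersion at $(A,T)$.

Now differentiate $P\circ\tau=\Pi\Delta^k$ at $\Phi(m,c,0)$, and use \eqref{eq:psi}, \eqref{eq:deriv} and Proposition \ref{prop:recip}. Up to a nowhere vanishing factor,
$$\psi_A(\lambda)\,(C_A\circ d\tau)=\theta(c,m)\,\xi(c,dn).$$
The covectors $C_A\circ d\tau$ and $\xi(c,dn)$ vanish nowhere. They are proportional where $\theta\neq0$, hence everywhere. So $u_A$ is a unit on the torus $(\C^*)^{18}$ which varies continuously with the data. Units on a torus are monomials.
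\end{proof}

\section{The case of limit decompositions}\label{sec:limits}

Two things remain to be done. We must interpret every zero of $\psi_A$, and not only the general one. We must also find the monomial $u_A$. Both depend on special fibres of $\pi$.

\subsection{Points which become collinear}
The first lemma extends an argument used for forms of small border rank in \cite{Ma,JM}. The second uses elementary modifications in the manner of Langton \cite{La}.

\begin{lemma0}\label{lem:lift}
If $T$ has degree $d$ and $g\ne0$ is linear, then $\crk(T)\le\crk(g\circ T)+\lfloor d/2\rfloor+1$.
\end{lemma0}
\begin{proof}
We use induction on $d$, the case $d=0$ being clear. Let $L$ be the line $g=0$. Let $W$ be a shortest scheme computing $g\circ T$, and put $e=\ell(W\cap L)$. By \eqref{eq:residual} and induction, $e\le\crk(g\circ T)-\crk(g^2\circ T)\le(d+1)/2$.

The sheaf $\mathcal H=\Ic_W\otimes\Oc_L$ is the sum of $\Oc_L(-e)$ and a torsion sheaf of length $e$, so it has degree $0$. The kernel of $(I_W)_d\to H^0(\mathcal H(d))$ is $g(I_W)_{d-1}$, on which $T$ vanishes. Thus the restriction of $T$ to $(I_W)_d$ is induced by a functional on $H^0(\mathcal H(d))$. By duality on $L$, this functional is the class of an extension
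$$0\to\Oc_L(-d-2)\to\mathcal E\to\mathcal H\to0 .$$
The sheaf $\mathcal E$ has a subsheaf $\mathcal N$ of rank one and degree at least $-(d+2)/2$. A subsheaf of rank one which meets $\Oc_L(-d-2)$ has degree at most $e-d-2<-(d+2)/2$. So $\mathcal N$ embeds in $\mathcal H$, with colength at most $\lfloor d/2\rfloor+1$. The extension splits over $\mathcal N$, hence the functional vanishes on $H^0(\mathcal N(d))$. The preimage of $\mathcal N$ in $\Ic_W$ defines the required scheme.
\end{proof}

\begin{lemma0}\label{lem:limit}
Let $(B,T)\in\Sc$ with $h_B(9)<18$. Then $\crk(g^2\circ T)\le7$ for some linear form $g\neq0$, and $\crk(T)\le17$.
\end{lemma0}
\begin{proof}
Write $(B,T)$ as the special member of a family $(\mathcal B,\mathcal T)$ in $\Sc$ over a discrete valuation ring, whose generic member imposes independent conditions on nonics. We consider subsheaves $\Ic\subset\Ic_{\mathcal B}$ which agree with $\Ic_{\mathcal B}$ on the generic fibre. For each of them $H^1(\Ic(9))$ has finite length, and the special fibre $\Fc$ of $\Ic$ has a natural map to $\Oc_{\Pj^2}$.

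By Lemma \ref{lem:35}, a line $L=\{g=0\}$ meets $B$ in length at least $11$. So for $\Ic=\Ic_{\mathcal B}$ we have a sequence
\begin{equation}\label{eq:star}
0\to\Ic_W(-1)\to\Fc\to\Oc_L(-e)\to0,\qquad e\ge11,\quad\ell(W)=18-e,
\end{equation}
in which $\Ic_W(-1)\to\Fc\to\Oc$ is the multiplication by $g$. Given \eqref{eq:star}, let $\Ic'$ be the kernel of $\Ic\to\Oc_L(-e)$. Its special fibre fits in
$$0\to\Oc_L(-e)\to\Fc'\to\Ic_W(-1)\to0 .$$
In particular $H^2(\Fc'(9))=0$, so $H^2(\Ic'(9))=0$. Since $H^0(\Oc_L(9-e))=0$ and $H^1(\Oc_L(9-e))\ne0$, the module $H^1(\Ic'(9))$ is strictly shorter than $H^1(\Ic(9))$.

Suppose that $H^1(\Fc'(9))\ne0$. The subsheaf $g\Fc'\subset\Fc'$ is isomorphic to $\Ic_W(-2)$, and $H^1(\Ic_W(7))=0$ because $\ell(W)\le7$. Hence $H^1(\Fc'|_L(9))\ne0$, and $\Fc'$ has a quotient $\Oc_L(-e')$ with $e'\ge11$. This quotient does not factor through $\Ic_W(-1)$, again because $\ell(W)\le7$. So it is injective on $\Oc_L(-e)$, and its kernel embeds in $\Ic_W(-1)$ with colength $e-e'$. Thus $\Fc'$ fits in a sequence like \eqref{eq:star}, and we can repeat the construction.

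After finitely many steps $H^1(\Fc'(9))=0$. Then all sections of $\Fc'(9)$ lift to $\Ic'(9)$, so $T$ vanishes on their images in $R_9$. The sections of $g\Fc'(9)$ map onto $g^2(I_W)_7$. Hence $W$ computes $g^2\circ T$. Two applications of Lemma \ref{lem:lift} give $\crk(T)\le7+5+5$.
\end{proof}

\begin{prop0}\label{prop:iff}
Let $A$ be regular and $T=\sum\lambda_iv_i^9$, with all $\lambda_i\ne0$. Then $\psi_A(\lambda)\ne0$ if and only if $A$ is the only scheme of length at most $18$ which computes $T$.
\end{prop0}
\begin{proof}
Recall that $(A,T)$ is an isolated reduced point of $\pi^{-1}(T)$. If $\psi_A(\lambda)\ne0$, then $\sigma_{18}$ is smooth at $T$. By Zariski's main theorem the fibre is connected, so it is this single point. Any other scheme of length at most $18$ computing $T$, enlarged by general points, would give a second point.

Conversely, if $A$ is the only such scheme, then Lemma \ref{lem:limit} shows that $(A,T)$ is the only point of the fibre. So the proper map $\pi$ is a closed immersion over a neighbourhood of $T$, and $\sigma_{18}$ is smooth at $T$.
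\end{proof}

\subsection{A coefficient which tends to zero}
Fix a general set $A'$ of $17$ points and a general $T_0\in\langle A'\rangle$. A curve of degree $1,2,3,4$ contains at most $2,5,9,14$ points of $A'$. The schemes of length $18$ which contain $A'$ are parametrized by the blow-up $\tilde\Pj$ of $\Pj^2$ at $A'$.

\begin{lemma0}\label{lem:fibre}
The fibre $\pi^{-1}(T_0)$ is $\tilde\Pj$. At each of its points $\Sc$ is smooth and $d\pi$ has rank $52$.
\end{lemma0}
\begin{proof}
For a non-zero form $h$ of degree $1,2,3,4$ we have, respectively,
\begin{equation}\label{eq:bounds}
\crk(h\circ T_0)\ge13,\ 8,\ 1,\ 1 .
\end{equation}
Indeed $h\circ T_0$ is a combination of $s\le17$ independent powers with non-zero coefficients, where $s\ge15,12,8,3$. In the first two cases, Sylvester's rank inequality bounds the rank of the middle catalecticant from below by $15+15-s$ and by $10+\min(s,15)-s$.

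Let $(B,T_0)\in\Sc$. By \eqref{eq:bounds} and Lemma \ref{lem:limit} we have $h_B(9)=18$. So $\Sc$ is smooth at this point, and $B$ computes $T_0$. Suppose that $A'\not\subset B$. Then $T_0\notin\langle A'\cap B\rangle$, so Lemma \ref{lem:35} applies to $A'\cup B$. In its first alternative, \eqref{eq:residual} gives $\crk(h\circ T_0)\le9,3,0,0$ for $k=1,2,3,4$, against \eqref{eq:bounds}. So $A'\cup B$ is a complete intersection of type $(5,7)$, and $\langle A'\rangle\cap\langle B\rangle$ has dimension one. These complete intersections through $A'$ depend on $3+12=15$ parameters, while $[T_0]$ is general in $\Pj^{16}$. This contradiction proves that $A'\subset B$.

A nonic $f$ annihilates the image of $d\pi$ when $f\in I_B$ and $T_0(\nu(f))=0$ for all $\nu\in\operatorname{Hom}(\Ic_B,\Oc_B)$. Since $B$ is a local complete intersection, this means that $f$ vanishes on the scheme $\Gamma$ defined by $\Ic_{A'}\Ic_B$, which has length $52$. We must show that $h_\Gamma(9)=52$.

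Suppose that there is a relation among the conditions imposed by $\Gamma$. At each point of $A'$ the local ring of $\Gamma$ has a two-dimensional socle, and the relation kills a non-zero element of it. So the relation is supported on a subscheme $\Gamma'$ of length $35$, which has length at least $2$ at every point of $A'$. Curves of degree $1,2,3,4$ meet $\Gamma'$ in length at most $5,11,19,29$. By Lemma \ref{lem:35}, $\Gamma'$ is cut by a septic on a quintic $C$.

As $A'$ is general, $C$ is integral and singular at no more than one point of $A'$. Thus $\Gamma'=2A''+E$ as divisors on $C$, where $A''\subset A'$ consists of $16$ smooth points, and $E$ has degree $3$ and contains the last point. The pairs $(C,E)$ depend on $23$ parameters. For each pair, $\Oc_C(A'')$ is one of the finitely many square roots of $\Oc_C(7)(-E)$, so $A''$ depends on $16-6=10$ parameters. Hence $A'$ depends on at most $33$ parameters, and it is not general.
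\end{proof}

\begin{prop0}\label{prop:12}
For general $A$, the highest power of each $\lambda_i$ which divides $\psi_A$ is $\lambda_i^{12}$.
\end{prop0}
\begin{proof}
By Lemma \ref{lem:fibre}, the nonics singular at $A'$ define a morphism $\varphi:\tilde\Pj\to\Pj^3$, given by a linear system of self-intersection $81-4\cdot17=13$. The image is not a plane and $13$ is prime. So $\varphi$ is birational onto a surface of degree $13$. Let $\kappa$ be its equation. We view $\kappa$ as a polynomial on $R_9^\vee$, through the projection $R_9^\vee\to\C^4$ given by those nonics.

The same lemma shows that $\pi^{-1}(T_0)=\tilde\Pj$ as a scheme, and that $d\pi$ identifies the normal space at $B$ with the preimage in $R_9^\vee$ of the line $\varphi(B)$. Since $\pi$ is proper and birational, the projectivized tangent cone of $\sigma_{18}$ at $T_0$ is, as a cycle, the push-forward of the projectivized normal bundle \cite[Section 4.2]{Fu}. So $\kappa$ is the initial form of $P$ at $T_0$. For general $v$ we get
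$$\nabla P(T_0+\lambda v^9)=\lambda^{12}\,\nabla\kappa(v^9)+O(\lambda^{13}),\qquad\nabla\kappa(v^9)\ne0 .\qedhere$$
\end{proof}

We can now put the pieces together. Following \cite{AC}, let $\Theta\subset\Pj\langle A\rangle$ be the closure of the set of forms with all $\lambda_i\ne0$ which have a second decomposition of length at most $18$.

\begin{thm0}\label{main}
Let $A=\{[v_1],\dots,[v_{18}]\}\subset\Pj^2$ and $T=\sum\lambda_iv_i^9$, with all $\lambda_i\ne0$. When $A$ is standard, with matrix $c$, let $m\in R_2^3$ be the solution of $\mu_i(m)=1/\lambda_i$, $1\le i\le 18$.
\begin{itemize}
\item[(i)] If $A$ is regular, then $\vartheta_A=\psi_A/(\lambda_1\cdots\lambda_{18})^{12}$ is a homogeneous polynomial of degree $1075$ (or zero). The form $T$ is computed by a scheme $B\ne A$ of length at most $18$ if and only if $\vartheta_A(\lambda)=0$.
\item[(ii)] If $A$ is regular and standard, then, up to a non-zero constant,
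$$\vartheta_A(\lambda)=(\lambda_1\cdots\lambda_{18})^{65}\,\theta(c,m),\qquad\theta=\frac{\rho_0\,\rho_2^3}{\rho_1\,\rho_3^9}.$$
\item[(iii)] If $A$ is general, then $\vartheta_A$ is irreducible and it is the equation of $\Theta$. In particular $\deg\Theta=1075$.
\item[(iv)] If $A$ is standard, then $T\in\sigma_{17}$ if and only if $m_1,m_2,m_3$ are linearly dependent.
\end{itemize}
\end{thm0}
\begin{proof}
The divisibility in Proposition \ref{prop:12} passes to every regular set by continuity. By Corollary \ref{cor:1292}, the quotient has degree $1291-18\cdot12=1075$. So (i) follows from Proposition \ref{prop:iff}.

Let $A$ be general. Then $\vartheta_A$ is divisible by no $\lambda_i$. By Corollary \ref{cor:unit} it equals $\theta(c,m)\prod\lambda_i^{e_i}$, up to a constant. By Proposition \ref{prop:theta} it is irreducible, and its general zero lies in $\Theta$. Together with (i), this proves (iii).

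The exponent $e_i$ is the degree of $\vartheta_A$ in $\lambda_i$, because $\mu_i$ does not divide $\theta(c,\cdot)$. For general $A$ this degree does not depend on $i$. Hence $18e_i-95=1075$, and $e_i=65$. The exponents are locally constant, so (ii) holds for every regular standard set. Finally, (iv) follows from Propositions \ref{prop:recip} and \ref{prop:17}.
\end{proof}

\begin{rem0}\label{rem:cremona}
In \cite{AC}, $\Theta$ is parametrized by a map $f$ on the Grassmannian $\G(2,10)$ of pencils of sextics through $A$. It sends a pencil to the intersection of the spans of $A$ and of the residual base points. By \eqref{eq:EJ}, $f$ is given by $\lambda_i=1/J(v_i)$, and the Jacobians $J(v_i)$ are linear in the Pl\"ucker coordinates. So $f$ is a linear projection, onto the hypersurface $\theta=0$ of degree $95$, \emph{followed by the Cremona transformation} $\lambda_i=1/\mu_i$.

The second step is missing in \cite[Theorems 3.11 and 4.5]{AC}, and it cannot be omitted. If $f$ were given by linear forms $H_i$, then $J(v_i)H_i$ would be independent of $i$. The $J(v_i)$ are pairwise non-proportional primes in the factorial coordinate ring of $\G(2,10)$, so $J(v_2)J(v_3)$ would divide $H_1$.
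\end{rem0}

\section{The algorithm}\label{sec:alg}

Given vectors $v_1,\dots,v_{18}$ and non-zero coefficients $\lambda_1,\dots,\lambda_{18}$, Theorem \ref{main} can be applied as follows.
\begin{enumerate}
\item[1)] Compute a Hilbert--Burch matrix of $A$, check that $A$ is standard, and read off $c$.
\item[2)] Compute the vectors $w_i$ of \eqref{eq:mu}, and solve the $18\times18$ linear system $w_i\cdot m(v_i)=1/\lambda_i$.
\item[3)] \emph{Minimality test.} If the $3\times6$ matrix of the coefficients of $m$ has rank $3$, then $T$ has rank and border rank $18$. Otherwise $T\in\sigma_{17}$.
\item[4)] Check that $A$ is regular. This amounts to computing the rank of a $54\times55$ matrix.
\item[5)] \emph{Uniqueness test.} If $\theta(c,m)\ne0$, then $A$ is the only decomposition of $T$ of length at most $18$. Otherwise a second scheme of length at most $18$ computes $T$.
\end{enumerate}

Step 3) uses only linear algebra, and it replaces the polynomial systems of \cite[Section 5]{AC}. When the rank is less than $3$, row operations on $c$ allow us to assume $m_1=0$. Then $\mu_i(m)$ is the Jacobian at $v_i$ of the quintic $Q_1$ and the septic $m_3Q_2-m_2Q_3$. If these curves meet transversally, \eqref{eq:EJ} writes $T$ as a combination of the powers at their $17$ other common points.

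In step 5), if the denominator of the formula vanishes at $(c,m)$, the value of the polynomial $\theta$ can be found by interpolation along a general line through $(c,m)$. To certify uniqueness it is enough to show that $\rho_0(c,m)\ne0$, since $\theta$ divides $\rho_0$. For this it suffices to check that the system
$$XF=FX\in\C\cdot\mathrm{Id},\qquad x\cdot\Big(\sum_{a=1}^3c_a\times X_a+Fm\Big)=0$$
has only the solution $X=F=0$. In the other direction, each non-zero solution with $F=\adj X$ gives a matrix $\binom{c+[m]X}{x^t}$ whose maximal minors lie in $T^\perp$. For general $A$ and a general point of $\Theta$, this produces the Hilbert--Burch matrix of the second decomposition.

\end{document}
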